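# Exact mean-field limit for multicomponent stochastic spatially extended systems with spatially correlated noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the mean-field equation that becomes exact, as the space dimension $d$ grows, for multicomponent reaction-diffusion systems with spatially correlated multiplicative noise. It is a single-site equation in which the Weiss field is replaced by a Mehler operator acting on the history of the local noise. For Lipschitz kinetics we prove that its mean-square error is at most $C/d$, where $C$ does not depend on the mesh size, the diffusion coefficients, or the correlation length. The continuum is included. On a lattice the error of single-site averages is also $O(1/d)$, and both rates are sharp. By contrast, the Weiss approximation and its multicomponent version due to Kurushina, Maximov, and Romanovskii have errors that do not vanish with $1/d$. We also prove convergence for the lattice stochastic brusselator, whose kinetics is not Lipschitz. On a sufficiently fine lattice its mean-field equation has a nonlinear Turing instability at the deterministic threshold, which the Weiss equation misses.

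## I. INTRODUCTION

Much of what is known about noise-induced phenomena in extended media comes from mean-field theory [1]. Examples are nonequilibrium phase transitions [2], phase separation [3], and pattern formation [4]. The Weiss approximation replaces the conditional average of the field at neighboring sites by its unconditional mean, which closes the single-site Fokker-Planck equation.

Kurushina, Maximov, and Romanovskii [5] extended this approach to multicomponent systems with spatially correlated noise. They replaced the neighbor average of component $i$ by the average of $x_i$ conditioned on the other components at the same site. The resulting equation was solved numerically for the brusselator in Refs. [5,6]. The closure is an assumption and carries no error estimate. It also involves the spatial correlation function only at zero distance.

Rigorous results are available when different sites have independent noises. The Weiss equation is then the McKean-Vlasov limit [7]. For additive noise on graphs of large degree, sharp rates were obtained in Ref. [8] and a central limit theorem in Ref. [9]. Exact local equations on trees were derived in Ref. [10]. These results do not cover noise with a finite correlation length, for which the field acting on a site remains random however many neighbors the site has.

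Our first purpose is to find the exact limit in that case and to bound its error. We condition on the history of the local noise instead of the local state. The closest earlier idea known to us is the mapping closure of turbulent mixing [11,12], which models a scalar as a local function of a Gaussian field. Related Gaussian closures in phase ordering have been conjectured to be exact for large $d$; see the discussion in Ref. [13]. Those closures are postulated and concern random initial data. Here the Gaussian field is the whole driving noise, and exactness is proved.

The second purpose is to determine when the earlier closures are valid. The third is to treat the stochastic brusselator [14] of Ref. [5] in the Turing region.

Section II contains the mean-field equation and the error bounds. Section III gives a hierarchy of approximations to it and compares the closures on exactly solvable models. The brusselator is studied in Sec. IV, with the longer proofs placed in the Appendices. Section V summarizes the results.

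## II. MEAN-FIELD APPROACH FOR SYSTEMS WITH SPATIALLY CORRELATED NOISE

Let $x=(x_1,\dots,x_n)$ satisfy the Itô equations

$$dx=[f(x)+D\Delta_hx]\,dt+\sum_{\alpha=1}^m g_\alpha(x)\,d\beta_\alpha(\mathbf r,t),\qquad D=\operatorname{diag}(D_i),\quad D_i\ge0. \tag{1}$$

The Stratonovich correction is local and can be included in $f$. The point $\mathbf r$ runs over $h\mathbb Z^d$ and, as in Ref. [5],

$$\Delta_hx(\mathbf r)=\frac1{2dh^2}\sum_{j=1}^d\big[x(\mathbf r+h\mathbf e_j)+x(\mathbf r-h\mathbf e_j)-2x(\mathbf r)\big].$$

We also allow $h=0$, which means $\mathbf r\in\mathbb R^d$ and $\Delta_0=\nabla^2/(2d)$. The Gaussian fields $\beta_\alpha$ are centered and independent, with

$$E\beta_\alpha(\mathbf r,t)\beta_\alpha(\mathbf r',t')=\Phi_\alpha(|\mathbf r-\mathbf r'|)\min(t,t'),\qquad \Phi_\alpha(r)=\int e^{-ar^2}\nu_\alpha(da). \tag{2}$$

Here $\nu_\alpha$ is a probability measure on $[0,\infty)$. By Schoenberg's theorem [15], every continuous normalized isotropic correlation function that is admissible in all dimensions has this form. The function $e^{-k_fr}$ used in Ref. [5] corresponds to

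$$\nu(da)=\frac{k_f}{2\sqrt\pi}\,a^{-3/2}e^{-k_f^2/4a}\,da. \tag{3}$$

For $h>0$ we also allow an atom at $a=\infty$, with $\infty\cdot0=0$. It describes spatially white noise, such as the internal noise of Ref. [5].

We resolve the noise at each point into its spatial scales. Let $W_{\mathbf r}$ be jointly Gaussian white noises in the variables $(\alpha,a,t)$, $t\ge-1$, with

$$EW_{\mathbf r}(\phi)W_{\mathbf r'}(\psi)=\sum_\alpha\iint e^{-a|\mathbf r-\mathbf r'|^2}\phi\,\psi\;\nu_\alpha(da)\,dt. \tag{4}$$

Integrating $W_{\mathbf r}$ over all $a$ and over $[0,t]$ gives $\beta_\alpha(\mathbf r,t)$. Negative times serve only to generate random initial data.

We use the following notation.

- $\mathcal F_t$ is generated by all the $W_{\mathbf r}$ up to time $t$.
- $\|F\|_p=(E|F|^p)^{1/p}$ and $\|F\|=\|F\|_2$.
- $\mathcal H$ is the space of square-integrable functionals of $W_{\mathbf 0}$ alone, and $\Pi=E(\,\cdot\,|W_{\mathbf 0})$ is the projection onto it.
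- $C$ denotes constants that do not depend on $d$.

The initial data are $x(\mathbf r,0)=X_0(W_{\mathbf r})$, where $X_0\in\mathcal H$ is $\mathcal F_0$-measurable. We consider statistically homogeneous solutions $x(\mathbf r,t)=U_{\mathbf r}x_t$, where $U_{\mathbf r}$ is the unitary operator that shifts the noise by $\mathbf r$. Then $\Delta_h$ acts on random variables through the shifts.

Every $F\in\mathcal H$ is an orthogonal sum of multiple Wiener integrals, called chaoses [16]. Let $N$ multiply the kernel of the $j$th chaos by $a_1+\dots+a_j$, and put $T_s=e^{-sN}$. Mehler's formula [16], applied to Eq. (4), gives

$$E\big[F(W_{\mathbf r'})\,\big|\,W_{\mathbf r}\big]=(T_{|\mathbf r-\mathbf r'|^2}F)(W_{\mathbf r}). \tag{5}$$

The conditional average of the Laplacian of a local functional is therefore given by the operator

$$\mathcal L_h=-\mu_h(N),\qquad \mu_h(a)=\frac{1-e^{-ah^2}}{h^2},\qquad \mu_0(a)=a.$$

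Our mean-field equation, for $X_t\in\mathcal H$, is

$$dX=[f(X)+D\mathcal L_hX]\,dt+\sum_\alpha g_\alpha(X)\,d\beta_\alpha(\mathbf 0,t). \tag{6}$$

It involves one site and does not contain $d$.

For $h>0$, write $P=1+h^2\Delta_h$ for the average over nearest neighbors and $T=T_{h^2}=1+h^2\mathcal L_h$. Equation (6) is obtained from Eq. (1) by replacing $P$ with $T$. In the single-site Fokker-Planck equation, Eq. (9) of Ref. [5], the unknown neighbor average thus becomes $E(TX_i\,|\,X)$.

Two special cases are familiar. For spatially white noise $TX=EX$, and Eq. (6) is the Weiss equation. For $g=0$, $h=0$, and $X_0=\psi(Z,0)$, with $Z$ a standard Gaussian field of correlation $e^{-ar^2}$, one has $X_t=\psi(Z,t)$ and

$$\partial_t\psi=f(\psi)+aD(\partial_Z^2-Z\partial_Z)\psi.$$

This is the mapping closure [11,12] with a constant rate.

Assume now that $f$ and the matrix $g=(g_\alpha)$, in the Hilbert-Schmidt norm, have Lipschitz constant $L$. Put $\mathcal P_t=e^{tD\Delta_h}$, $\mathcal Q_t=e^{tD\mathcal L_h}$, and $M^x_t=\int_0^tg(x_s)\,d\beta(\mathbf 0,s)$. We understand Eq. (1) in the mild sense,

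$$x_t=\mathcal P_tX_0+\int_0^t\mathcal P_{t-s}\big[f(x_s)\,ds+dM_s^x\big], \tag{7}$$

and Eq. (6) likewise with $\mathcal Q$. The stochastic integral is the mean-square limit of Riemann sums.

Both semigroups are self-adjoint contractions, norm continuous for $t>0$, and commute with $E(\,\cdot\,|\mathcal F_s)$. If $\mathcal R_s$ is either semigroup at time $t-s$, or their difference on $\mathcal H$, the terms of the Riemann sums are orthogonal. Hence

$$\Big\|\int_0^t\mathcal R_s\,dM_s\Big\|^2\le\int_0^t\|\mathcal R_s\|^2\,d\,E|M_s|^2 \tag{8}$$

for the martingales that occur here. Picard iteration gives unique adapted, mean-square continuous solutions of both equations. The field $U_{\mathbf r}x_t$ is the usual random-field solution of Eq. (1) [17].

The approximation rests on the following estimate.

**Lemma.** *For all $d\ge1$, $h\ge0$, $t\ge0$, and $F\in\mathcal H$,*

$$\|(e^{t\Delta_h}-e^{t\mathcal L_h})F\|\le\sqrt{2/d}\;\|F\|. \tag{9}$$

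*For $h>0$ one also has $\Pi PF=TF$ and*

$$\|(P-T)F\|_p\le3d^{-1/2}\|F\|_p,\qquad p=2,4. \tag{10}$$

*Proof.* Write $e^{-a|\mathbf r|^2}=E_ae^{i\mathbf k\cdot\mathbf r}$, where under $E_a$ the components $k_j$ are independent centered Gaussians of variance $2a$. For $a=\infty$ they are uniform on $[-\pi/h,\pi/h]$. The symbol of $-\Delta_h$ is

$$S=\frac1{dh^2}\sum_j(1-\cos k_jh),$$

or $S=|\mathbf k|^2/(2d)$ when $h=0$. Since $E_a\cos k_jh=e^{-ah^2}$ and $E_a\cos2k_jh=e^{-4ah^2}$, we find

$$E_aS=\mu:=\mu_h(a),\qquad \operatorname{Var}_aS=\frac{(1+e^{-ah^2})^2}{2d}\,\mu^2\le\frac{2\mu^2}d.$$

These formulas hold for $h=0$ as well.

Let $\sigma_F$ be the spectral measure of $N$ for $F$, of total mass $\|F\|^2$. The operator $e^{t\Delta_h}$ is an average of shifts whose characteristic function is $e^{-tS}$. Expanding the square and using Eq. (5) in each term gives

$$\|(e^{t\Delta_h}-e^{t\mathcal L_h})F\|^2=\int E_a\big(e^{-tS}-e^{-t\mu}\big)^2\,\sigma_F(da). \tag{11}$$

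The function $S\mapsto e^{-tS}$ is convex and decreasing. Its chord between $\mu$ and any $S\ge0$ is thus no steeper than its chord between $0$ and $\mu$, so

$$|e^{-tS}-e^{-t\mu}|\le|S-\mu|/\mu.$$

For $\mu=0$ the integrand in Eq. (11) vanishes. This proves Eq. (9).

The identity $\Pi PF=TF$ follows from Eq. (5). Given $W_{\mathbf 0}$, neighbors lying on different axes have conditional covariance $e^{-2ah^2}-(e^{-ah^2})^2=0$. The $d$ variables

$$F_j=\tfrac12\big[F(W_{h\mathbf e_j})+F(W_{-h\mathbf e_j})\big]-TF$$

are therefore conditionally independent and centered, with $\|F_j\|_p\le2\|F\|_p$. Their average is $(P-T)F$. Its second moment is $d^{-1}E|F_1|^2$ and its fourth moment is at most $3d^{-2}E|F_1|^4$. This proves Eq. (10). ∎

**Theorem 1.** *For all $d\ge1$, $h\ge0$, $D_i\ge0$, and all correlation functions (2),*

$$E\,|x(\mathbf r,t)-X_t(W_{\mathbf r})|^2\le\frac6d\,R_t^2\,e^{3L^2t(1+t)}, \tag{12}$$

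*where*

$$R_t=\|X_0\|+\int_0^t\|f(X_s)\|\,ds+\Big(\int_0^t\|g(X_s)\|^2ds\Big)^{1/2}.$$

*The quantity $R_t$ is bounded in terms of $t$, $L$, $|f(0)|$, $|g(0)|$, and $\|X_0\|$ only.*

*Proof.* By homogeneity take $\mathbf r=\mathbf 0$, and put $\eta=x-X$. Subtracting the mild equations gives

$$\begin{aligned}\eta_t={}&(\mathcal P_t-\mathcal Q_t)X_0+\int_0^t(\mathcal P_{t-s}-\mathcal Q_{t-s})\big[f(X_s)\,ds+dM^X_s\big]\\&+\int_0^t\mathcal P_{t-s}\big[(f(x_s)-f(X_s))\,ds+d(M^x-M^X)_s\big].\end{aligned}$$

In the first line the operators act on elements of $\mathcal H$. By Eqs. (8) and (9), the norm of that line is at most $\sqrt{2/d}\,R_t$. Bounding the second line with Eq. (8), we obtain

$$\|\eta_t\|^2\le\frac6dR_t^2+3L^2(1+t)\int_0^t\|\eta_s\|^2ds.$$

Gronwall's inequality gives Eq. (12). The mild form of Eq. (6) also gives $\|X_t\|\le R_t$. The last assertion follows from this, the linear growth of $f$ and $g$, and Gronwall's inequality. ∎

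Because the bound is uniform in $D$, it does not depend on the normalization of the Laplacian. It also determines spatial correlations, since by Eq. (5)

$$Ex_i(\mathbf r,t)x_j(\mathbf 0,t')=E\big[X_{i,t}\,T_{|\mathbf r|^2}X_{j,t'}\big]+O(d^{-1/2}).$$

Single-site averages are more accurate than Eq. (12) alone implies. The next theorem extends the order of accuracy known for independent additive noise [8] to correlated multiplicative noise.

**Theorem 2.** *Let $h>0$ and $\|X_0\|_4<\infty$, and let $f,g$ be $C^2$ with bounded first and second derivatives. If $\varphi$ is $C^2$ with bounded second derivatives, then on bounded time intervals*

$$|E\varphi(x(\mathbf r,t))-E\varphi(X_t)|\le C/d.$$

*Here $C$ may depend on $D/h^2$, but not on the $\Phi_\alpha$.*

*Proof.* The operators $P$ and $T$ are contractions in $L^4$, so fourth moments are bounded. The error satisfies

$$d\eta=\big\{f(x)-f(X)+h^{-2}D[(P-1)\eta+(P-T)X]\big\}dt+[g(x)-g(X)]\,d\beta. \tag{13}$$

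Equation (10) and the Burkholder and Gronwall inequalities give $\|\eta_t\|_4\le Cd^{-1/2}$.

Apply $\Pi$ to Eq. (13) and put $\bar\eta=\Pi\eta$. The projection passes under the Itô integral because later increments of $W_{\mathbf 0}$ are independent of $\mathcal F_s$. The terms transform as follows.

- The source disappears, since $\Pi(P-T)X=0$.
- By Taylor's formula, $\Pi[f(x)-f(X)]=f'(X)\bar\eta$ up to a remainder of norm $C\|\eta\|_4^2\le C/d$. The same holds for $g$.
- We have $\Pi P\eta=T\bar\eta+\Pi P(1-\Pi)\eta$. The operator $\Pi P(1-\Pi)$ is the adjoint of $(P-T)\Pi$, so the last term has norm at most $3d^{-1/2}\|\eta\|\le C/d$.

Gronwall's inequality now gives $\|\bar\eta_t\|\le C/d$. Finally,

$$E\varphi(x_t)-E\varphi(X_t)=E[\varphi'(X_t)\bar\eta_t]+O(\|\eta_t\|^2)=O(1/d).\qquad∎$$

## III. APPROXIMATE SOLUTION AND COMPARISON WITH EARLIER CLOSURES

### A. Expansion in Wiener chaos

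Let $h>0$ and let $f,g$ be Lipschitz. Denote by $\Pi_K$ the projection onto the chaoses of order at most $K$, and let $X^{[K]}$ solve Eq. (6) with $T$ replaced by $T\Pi_K$. The field acting on the site is then a polynomial of degree $K$ in the local noise, with self-consistent deterministic kernels. For $K=0$ we recover the Weiss equation. For $K=1$ the field is a Gaussian process correlated with the driving noise.

Subtracting the two equations and applying Gronwall's inequality gives

$$\|X_t-X_t^{[K]}\|^2\le C\int_0^t\|T(1-\Pi_K)X_s\|^2ds.$$

The right-hand side tends to zero as $K\to\infty$ by dominated convergence. It is $O(e^{-2(K+1)a_0h^2})$ if all $\nu_\alpha$ are supported in $[a_0,\infty]$.

For the Weiss solution $Y=X^{[0]}$, the same subtraction also gives

$$\|X_t-Y_t\|^2\le C\int_0^t\|TY_s-EY_s\|^2ds.$$

With deterministic initial data, $Y$ is a functional of the $\beta_\alpha(\mathbf 0,\cdot)$, so its kernels do not depend on the $a_j$. Thus $T$ multiplies the squared norm of its $j$th chaos by at most $[\max_\alpha\Phi_\alpha(\sqrt2h)]^j$. Together with Theorem 1, this yields

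$$E|x_t-Y_t|^2\le C\Big[\frac1d+\max_\alpha\Phi_\alpha(\sqrt2h)\Big]. \tag{14}$$

The Weiss approximation is therefore justified when $d$ is large and the noise has decorrelated at the next-nearest-neighbor distance.

### B. Sharpness and limitations

Consider the exactly solvable scalar model

$$dx=(-\gamma x+D\Delta_hx)\,dt+d\beta,\qquad x_0=0,\quad \gamma,D>0.$$

The increment $d\beta$ has spectral measure $\nu(da)\,dt$, so the computation of Eq. (11) gives

$$E|x_t-X_t|^2=\int_0^t\!\!\int e^{-2\gamma s}E_a\big(e^{-sDS}-e^{-sD\mu}\big)^2\nu(da)\,ds,$$

$$Ex_t^2-EX_t^2=\int_0^t\!\!\int e^{-2\gamma s}E_a\big[e^{-2sDS}-e^{-2sD\mu}+2sDe^{-2sD\mu}(S-\mu)\big]\nu(da)\,ds.$$

In the second formula we added a term of mean zero, which makes the bracket nonnegative. For $a>0$ the variable $\sqrt d\,(S-\mu)$ has a nondegenerate Gaussian limit. By Fatou's lemma, both expressions are at least $c/d$ for large $d$ and $t>0$, unless the noise is constant in space. The rates in Theorems 1 and 2 are thus sharp.

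For one component the closure of Ref. [5] coincides with that of Weiss. The stationary variances are

$$EX^2=\int\frac{\nu(da)}{2[\gamma+D\mu_h(a)]},\qquad EY^2=\frac1{2(\gamma+D/h^2)}.$$

The second is strictly smaller unless the noise is spatially white, and the same is true at every $t>0$. The difference does not depend on $d$. For the exponential correlation (3), the ratio $EY^2/EX^2$ tends to zero as $h\to0$.

With several components, the closure of Ref. [5] fails even for white noise. Take $n=2$, $h=1$, $f=0$, and independent additive white noises. Let the initial data be centered, independent from site to site, and have $Ex_1x_2\ne0$. The exact limit (6) gives

$$\frac d{dt}EX_1X_2=-(D_1+D_2)EX_1X_2.$$

The closure of Ref. [5] gives instead

$$\frac d{dt}Ex_1x_2=D_1E\big\{x_2[E(x_1|x_2)-x_1]\big\}+D_2E\big\{x_1[E(x_2|x_1)-x_2]\big\}=0.$$

It misses the diffusive decay of the correlation between components.

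Our approach has limitations too. Equation (6) has memory and is not a closed equation for the single-site density. The constants in the bounds grow with time, so the theorems do not establish accuracy for stationary states of nonlinear systems in two or three dimensions.

## IV. SPATIALLY EXTENDED STOCHASTIC BRUSSELATOR

### A. Mean-field result

Let $h>0$ and $A,B,D_1,D_2>0$. With equal noise intensities $\theta>0$, the model of Ref. [5] has the Itô form

$$\begin{aligned}du&=[A+u^2v-(B+1-\theta)u+D_1\Delta_hu]\,dt-\sqrt{2\theta}\,u\,d\beta_1,\\ dv&=[-u^2v+Bu+D_2\Delta_hv]\,dt+\sqrt{2\theta}\,u\,d\beta_2.\end{aligned} \tag{15}$$

We start from the uniform state $x_*=(A,B/A)$. Theorem 1 does not apply because of the cubic term. Call an adapted solution *regular* if all its moments and $E\exp(v^2/4\theta)$ are bounded on bounded time intervals.

**Theorem 3.** *Equation (15) has a unique regular homogeneous solution $x$, and its mean-field equation (6) has a unique regular solution $X$. Put $t_0=1/(32\theta)$. For $j=0,1,2,\dots$,*

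$$E|x(\mathbf r,t)-X_t(W_{\mathbf r})|^2\le C_j\,d^{-3^{-j}},\qquad 0\le t\le(j+1)t_0.$$

The proof is in Appendix A. The mean-field equation is thus exact as $d\to\infty$ at all times, and the rate $1/d$ holds up to time $t_0$. We do not claim that the later exponents are optimal.

### B. Turing instability

Assume that $B<1+A^2$, so that the deterministic kinetics is stable, and that $\Phi_1=\Phi_2$. Let $\lambda(\mu)$ be the largest real part of the eigenvalues of $J-\mu D$, where

$$J=\begin{pmatrix}B-1&A^2\\-B&-A^2\end{pmatrix},\qquad \lambda_*=\max_{0\le\mu\le h^{-2}}\lambda(\mu).$$

**Theorem 4.** *The following statements hold for all sufficiently small $\theta$, with constants independent of $\theta$.*

*(i) Let $\lambda_*>0$ and $\Phi_1(r)=e^{-k_fr}$ with any $0<k_f<\infty$. There are $c>0$ and times*

$$t_\theta=\frac{1+o(1)}{2\lambda_*}\ln\frac1\theta$$

*such that $E|X_{t_\theta}-EX_{t_\theta}|^2\ge c$.*

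*(ii) Let $\lambda_*<0$. For every $\ell>0$, one has $E|X_t-x_*|^2\le C_\ell\,\theta$ when $t\le\ell\ln(1/\theta)$.*

*(iii) The Weiss solution obeys the bound in (ii) whenever $\lambda(h^{-2})<0$, whatever the sign of $\lambda_*$.*

The proof is in Appendix B. Nonlinear Turing instability of deterministic systems was proved in Ref. [18]. Here it occurs within a single-site theory, where the eigenvalues $\mu_h(a)$ take the place of squared wave numbers.

The trace of $J-\mu D$ is negative. For $\mu>0$, its determinant shows that $\lambda(\mu)>0$ exactly when

$$B>1+\frac{A^2D_1}{D_2}+D_1\mu+\frac{A^2}{D_2\mu}. \tag{16}$$

If $h^2\le\sqrt{D_1D_2}/A$, the minimum of the right-hand side lies in the admissible range of $\mu$. The threshold of Eq. (6) is then the deterministic Turing threshold

$$B_c=\big(1+A\sqrt{D_1/D_2}\big)^2.$$

The Weiss theory tests Eq. (16) only at $\mu=h^{-2}$, where the right-hand side diverges as the mesh is refined.

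For example, take $A=3$, $D_1=1$, $D_2=5$ as in Ref. [5], and $h=1/2$. For $B_c\approx5.483<B<7.25$, the Weiss variance at time $t_\theta$ is $O(\theta)$, whereas the variance of $X$ is at least $c$. By Theorem 3, the variance of the lattice system is at least $c/2$ once $d$ is large enough. On the coarser mesh $h=1$ the condition on $h$ fails, and both theories give the threshold $5.6$.

## V. CONCLUSION

We obtained the large-dimension limit of multicomponent reaction-diffusion systems with spatially correlated multiplicative noise. The limit is the single-site equation (6), which retains the full correlation function of the noise. For Lipschitz kinetics its mean-square error is $O(1/d)$, uniformly in the mesh size, the diffusion coefficients, and the correlation length. This rate cannot be improved.

The Weiss equation is the lowest member of a hierarchy converging to Eq. (6), and Eq. (14) bounds its error. The closure of Ref. [5] does not give the large-dimension limit, even for linear systems.

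For the lattice brusselator we proved convergence at all times. On a sufficiently fine mesh, arbitrarily weak exponentially correlated noise produces fluctuations of order one in the mean-field equation above the deterministic Turing threshold. Stationary states and the continuum brusselator are not covered by these results.

## APPENDIX A

We prove Theorem 3. Both equations have the form

$$dX=[f(X)+h^{-2}D(y-X)]\,dt+g(X)\,d\beta, \tag{A1}$$

with input $y=\mathcal KX$, where $\mathcal K=P$ or $T$. In either case $\mathcal K$ preserves adaptedness, and $E\psi(\mathcal KF)\le E\psi(F)$ for convex $\psi$ by Jensen's inequality. Constants may depend on $\theta$ and on the time interval.

*Moment bounds.* First use the delayed input $y_t=\mathcal KX_{\max(t-\tau,0)}$, with $0<\tau\le1$. On successive intervals of length $\tau$, Eq. (A1) is a two-dimensional Itô equation with known input and locally Lipschitz coefficients.

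The cubic term cancels in the equation for $z=u+v$, whose coefficients are affine. Also $-u^2v^2+Buv\le B^2/4$. For even $p$, the Itô drift of $z^p+v^p$ is therefore at most $C_p(1+z^p+v^p+|y|^p)$.

For $\psi(v)=e^{v^2/4\theta}$, the reaction and noise terms contribute the drift

$$\psi\Big[-\frac{u^2v^2}{4\theta}+\frac{Buv}{2\theta}+\frac{u^2}2\Big]\le\psi\Big[\frac{B^2}{2\theta}+\frac{u^2}2\Big(1-\frac{v^2}{4\theta}\Big)\Big]\le\frac{B^2}{2\theta}\psi+\frac{u^2}2.$$

The last step uses $e^s(1-s)\le1$. By convexity, the input contributes at most $h^{-2}D_2[\psi(y_2)-\psi(v)]$.

Localization and Gronwall's inequality, applied to the running suprema of the expectations, exclude explosion. They bound all moments and $E\psi(v)$ uniformly in $\tau$ and $d$.

*Stability.* Let $X,\tilde X$ solve Eq. (A1) with these bounds and with equal initial data. Suppose that, for some $\kappa>0$ in a bounded range,

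$$\|y-\tilde y\|_p\le\|X-\tilde X\|_p+\kappa,\qquad 2\le p\le4. \tag{A2}$$

Denote differences by $\delta$. Put $V=v+\tilde v$ and $\rho=(\delta z)^2+(\delta v)^2$, which is comparable to $|X-\tilde X|^2$. The cubic term contributes to the drift of $\rho$ the amount

$$-(u^2+\tilde u^2)(\delta v)^2-(u+\tilde u)V\,\delta u\,\delta v\le\tfrac12V^2(\delta u)^2\le V^2\rho.$$

All other terms in the difference equation are linear. For $G=\rho+\kappa^2$ and fixed $p\in[1,2]$, Itô's formula, Hölder's inequality, and Eq. (A2) give

$$\partial_tEG^p\le pE(V^2G^p)+CEG^p.$$

With $b=1/(16\theta)$, the Cauchy-Schwarz inequality gives $Ee^{bV^2}\le C$. Write $\operatorname{Ent}F=EF\ln F-EF\ln EF$. The entropy inequality states that

$$bE(V^2G^p)\le\operatorname{Ent}(G^p)+EG^p\,\ln Ee^{bV^2}.$$

Following the device of Gross [19], let the exponent vary with time as $1/p=1/2+(t-t_1)/b$. Then $\dot p/p^2=-1/b$, and

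$$\frac d{dt}\ln\|G\|_p=\frac{\partial_tEG^p}{pEG^p}-\frac1b\,\frac{\operatorname{Ent}(G^p)}{EG^p}\le C.$$

The exponent stays in $[1,2]$ for a time $b/2=t_0$. Hence

$$\|X_t-\tilde X_t\|\le C\big(\|X_{t_1}-\tilde X_{t_1}\|_4+\kappa\big),\qquad t_1\le t\le t_1+t_0.$$

We iterate this estimate using $\|F\|_4\le\|F\|_2^{1/3}\|F\|_8^{2/3}$ and obtain

$$\|X_t-\tilde X_t\|\le C_j\,\kappa^{3^{-j}},\qquad t\le(j+1)t_0. \tag{A3}$$

*Existence, uniqueness, and convergence.* The delayed solutions satisfy $\|X_t-X_s\|_4\le C|t-s|^{1/2}$. Two of them therefore satisfy Eq. (A2) with $\kappa=C(\sqrt\tau+\sqrt{\tau'})$. By Eq. (A3) and interpolation, they converge in every $L^p$, $p<\infty$, as $\tau\to0$. The limit solves the undelayed equation and is regular by Fatou's lemma.

Two regular solutions of the same equation satisfy Eq. (A2) for every $\kappa>0$, which proves uniqueness. Finally, by Eq. (10), the inputs $Px$ and $TX$ satisfy Eq. (A2) with $\kappa=Cd^{-1/2}$. Equation (A3) then gives the stated bound. ∎

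## APPENDIX B

We prove Theorem 4 by Grenier's method of high-order approximate solutions [20]. Put $\epsilon=\sqrt{2\theta}\le1$, $\xi=X-x_*$, and $\mathcal A=J+D\mathcal L_h$. Then

$$d\xi=\big[\mathcal A\xi+q(\xi)+\tfrac12\epsilon^2(A+\xi_1)(1,0)^{\top}\big]dt+\epsilon(A+\xi_1)(-d\beta_1,d\beta_2)^{\top}, \tag{B1}$$

where $q$ has only quadratic and cubic terms. The spectral theorem and the triangular form of a $2\times2$ matrix give $\|e^{t\mathcal A}\|\le C(1+t)e^{\lambda_*t}$.

Define $\xi^{(k)}$, with zero initial data, by substituting $\sum_{k\ge1}\epsilon^k\xi^{(k)}$ into Eq. (B1) and matching powers of $\epsilon$. By induction, $\xi^{(k)}$ lies in the chaoses of order at most $k$. On this space every $L^p$ norm, $p<\infty$, is bounded by a constant times the $L^2$ norm [16].

*Size of the terms in case (i).* Put $\lambda'=3\lambda_*/4$ and

$$I=\{a:\lambda(\mu_h(a))\ge\lambda'\},\qquad \omega(t)^2=\int_Ie^{2t\lambda(\mu_h(a))}\nu(da).$$

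The density (3) is positive. Hence $\omega(0)>0$ and $t^{-1}\ln\omega(t)\to\lambda_*$. Moreover,

$$\omega(s)\le e^{-\lambda'(t-s)}\omega(t),\qquad s\le t. \tag{B2}$$

The first term $\xi^{(1)}$ is centered, and

$$\|\xi_t^{(1)}\|^2=A^2\int_0^t\!\!\int\big|e^{s(J-\mu_h(a)D)}\big|^2\nu(da)\,ds,$$

with the Hilbert-Schmidt norm. On $I$, one eigenvalue is at least $\lambda'$ and the other is negative, so this norm is comparable to $e^{s\lambda(\mu_h(a))}$. Outside $I$ it is at most $C(1+s)e^{\lambda's}\le C\omega(s)$. Thus

$$\|\xi^{(1)}_t\|\le C\omega(t)\quad(t\ge0),\qquad \|\xi^{(1)}_t\|\ge c_1\omega(t)\quad(t\ge1).$$

We claim that $\|\xi_t^{(k)}\|_p\le C_{k,p}\,\omega(t)^k$ for all $k$. Suppose this holds below some order $k\ge2$. The drift source and the noise coefficient in the equation for $\xi^{(k)}$ then have norm at most $C\omega^k$. Since $k\lambda'>\lambda_*$, Duhamel's formula with Eqs. (8) and (B2) gives the $L^2$ bound at order $k$. Equivalence of norms gives the other values of $p$.

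*The remainder.* Work on the time interval where $\zeta(t)=\epsilon\omega(t)\le1$. The sum $\tilde\xi=\sum_{k\le K}\epsilon^k\xi^{(k)}$ satisfies $\|\tilde\xi\|_p\le C_{K,p}\zeta$. It solves Eq. (B1) up to errors of norm $C_K\zeta^{K+1}$ in the drift and the noise coefficient.

Fix a smooth compactly supported map $\chi$ equal to the identity on the unit disk, and put $\hat X=x_*+\chi(\tilde\xi)$. By Itô's formula, the cutoff creates additional errors of two kinds. They are variables with bounded moments supported on $\{|\tilde\xi|\ge1\}$, or the bounded operator $D\mathcal L_h$ applied to such a variable. This event has probability at most $C_{K,p}\zeta^p$ for every $p$. Hence $\hat X$ also solves the mean-field equation up to errors of norm $C_K\zeta^{K+1}$, and it is bounded independently of $K$.

Define $\rho$ as in Appendix A for the pair $X,\hat X$. The contribution of the cubic term can be written as

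$$-2u^2(\delta v)^2-2(u+\hat u)\hat v\,\delta u\,\delta v\le\tfrac12\hat v^2(\delta u)^2+2|\hat u\hat v\,\delta u\,\delta v|.$$

Only the bounded process $\hat X$ enters the coefficients on the right. Therefore

$$\frac d{dt}E\rho\le L_0E\rho+C_K\zeta^{2K+2}, \tag{B3}$$

where $L_0$ does not depend on $K$ or $\epsilon$. Choose $K\ge1$ with $(2K+2)\lambda'>L_0$. Equations (B2) and (B3) give $E\rho\le C\zeta^{2K+2}$, and so

$$\|X_t-x_*-\epsilon\xi_t^{(1)}\|\le C_2\zeta^2.$$

For $t\ge1$, the standard deviation of $X_t$ is thus at least $c_1\zeta-C_2\zeta^2$. Define $t_\theta$ by $\zeta(t_\theta)=\min(1,c_1/2C_2)$. Since $t^{-1}\ln\omega\to\lambda_*$, we have $t_\theta\sim\lambda_*^{-1}\ln(1/\epsilon)$. This proves (i).

*Cases (ii) and (iii).* In case (ii), $e^{t\mathcal A}$ decays exponentially. The Weiss equation is Eq. (6) with $\nu$ concentrated at $a=\infty$, for which $-\mathcal L_h$ has spectrum $\{0,h^{-2}\}$. Since $\lambda(0)<0$, the semigroup decays in case (iii) too.

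The induction now holds with $\omega\equiv1$, and Eq. (B3) gives $E\rho\le C_Ke^{L_0t}\theta^{K+1}$. Taking $K\ge\ell L_0$ makes this at most $C\theta$ for $t\le\ell\ln(1/\theta)$. Since $\|\hat X-x_*\|^2\le C\theta$, both statements follow. ∎

## REFERENCES

[1] B. Lindner, J. García-Ojalvo, A. Neiman, and L. Schimansky-Geier, Phys. Rep. **392**, 321 (2004).

[2] C. Van den Broeck, J. M. R. Parrondo, R. Toral, and R. Kawai, Phys. Rev. E **55**, 4084 (1997).

[3] M. Ibañes, J. García-Ojalvo, R. Toral, and J. M. Sancho, Phys. Rev. E **60**, 3597 (1999).

[4] J. Buceta, M. Ibañes, J. M. Sancho, and K. Lindenberg, Phys. Rev. E **67**, 021113 (2003).

[5] S. E. Kurushina, V. V. Maximov, and Yu. M. Romanovskii, arXiv:1405.2279.

[6] S. E. Kurushina and E. A. Shapovalova, arXiv:1703.04480.

[7] A.-S. Sznitman, *Topics in Propagation of Chaos*, Lecture Notes in Mathematics Vol. 1464 (Springer, Berlin, 1991).

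[8] D. Lacker, L. C. Yeung, and F. Zhou, arXiv:2409.08882.

[9] M. Shkolnikov and L. C. Yeung, arXiv:2607.07598.

[10] D. Lacker, K. Ramanan, and R. Wu, Probab. Theory Relat. Fields **187**, 817 (2023).

[11] H. Chen, S. Chen, and R. H. Kraichnan, Phys. Rev. Lett. **63**, 2657 (1989).

[12] S. B. Pope, Theor. Comput. Fluid Dyn. **2**, 255 (1991).

[13] C. Yeung, Y. Oono, and A. Shinozaki, Phys. Rev. E **49**, 2693 (1994).

[14] I. Prigogine and R. Lefever, J. Chem. Phys. **48**, 1695 (1968).

[15] I. J. Schoenberg, Ann. Math. **39**, 811 (1938).

[16] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, Cambridge, 1997), Chaps. 4, 5, and 7.

[17] R. C. Dalang, Electron. J. Probab. **4**, No. 6 (1999).

[18] Y. Guo and H. J. Hwang, Proc. Am. Math. Soc. **135**, 2855 (2007).

[19] L. Gross, Am. J. Math. **97**, 1061 (1975).

[20] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
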